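\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\Ol}{\mathcal{O}}
\newcommand{\Nl}{\mathcal{N}}
\newcommand{\Pl}{\mathcal{P}}
\newcommand{\Ml}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Cone}{Cone}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Tannaka duality for perfect complexes without enhancements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F08, 18G80, 18M05}
\keywords{tensor triangulated functor, Tannaka duality, Fourier--Mukai}

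\begin{abstract}
We prove that every tensor triangulated functor $\Perf(X)\to\Perf(Y)$, with $X$ and $Y$ noetherian and $Y$ reduced, is isomorphic as an exact functor to the derived pullback along a unique morphism $Y\to X$. No enhancement, ample line bundle or full faithfulness is assumed. Thus the functor $X\mapsto\Perf(X)$, which Balmer showed to be faithful on reduced noetherian schemes, is also full.

The isomorphism cannot always be chosen monoidal. On a normal quadric threefold in characteristic $2$ we construct symmetric monoidal structures on the identity functor which do not come from any morphism of schemes, and so do not lift to the $\infty$-categorical level.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a noetherian scheme and $\Perf(X)$ its triangulated category of perfect complexes. Balmer \cite{Bal02} proved that the functor $X\mapsto(\Perf(X),\otimes)$ on reduced noetherian schemes is faithful, and that it detects whether two such schemes are isomorphic. This leaves the question of whether it is full, that is, whether every tensor functor comes from a morphism of schemes. We show that it is:

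\begin{theorem}\label{main}
Let $X$ and $Y$ be noetherian schemes, with $Y$ reduced. Let
$$F:\Perf(X)\to\Perf(Y)$$
be an exact functor with an isomorphism $u:F(\Ol_X)\to\Ol_Y$, and suppose that $F(C\otimes D)\cong F(C)\otimes F(D)$ for all objects $C,D$. Then there is a unique morphism $f:Y\to X$ such that $F\cong Lf^*$ as exact functors. Moreover, there is exactly one isomorphism of exact functors $\alpha:F\to Lf^*$ with $\alpha_{\Ol_X}=u$.
\end{theorem}

Hence $f\mapsto Lf^*$ is a bijection from morphisms $Y\to X$ to unit-preserving tensor triangulated functors, taken up to isomorphism of exact functors. In particular, for varieties over a field $k$, every $k$-linear tensor triangulated functor is a Fourier--Mukai transform with the structure sheaf of a graph as kernel.

The case where $Y$ is the spectrum of a field is due to Liu \cite{Liu}. The analogue of Theorem \ref{main} for abelian categories of quasi-coherent sheaves was proved by Brandenburg and Chirvasitu \cite{BC}. For symmetric monoidal stable $\infty$-categories it is the Tannaka duality theorem of Bhatt \cite[Theorem 1.5]{Bhatt}; see also \cite{FI}. These results do not apply to $F$, because an exact functor need not lift to an enhancement, even for smooth projective varieties \cite{RVN,CO}. Orlov's representability theorem \cite{Orlov} and its extensions in \cite{Ballard,Olander} concern fully faithful functors. The version in \cite{CS} requires that there be no negative Ext groups between images of sheaves, which already fails for the restriction to a point of a curve.

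Bhatt's theorem also identifies the monoidal structure of the functor with that of $Lf^*$. Our second result shows that this part of Tannaka duality is false for triangulated categories, even for autoequivalences of a normal projective variety:

\begin{theorem}\label{exotic}
Let $k$ be a field of characteristic $2$, and let $X\subset\mathbb{P}^4_k$ be the quadric $x_1x_2+x_3^2=0$. The identity functor of $\Perf(X)$ carries symmetric monoidal structures
$$\mu^\lambda_{C,D}:C\otimes D\to C\otimes D,\qquad\lambda\in k,$$
compatible with the shift in both variables and with $\mu^0=\id$, such that no two of the functors $(\id,\mu^\lambda)$ are related by a monoidal isomorphism of exact functors. For $\lambda\neq0$ there is no such isomorphism between $(\id,\mu^\lambda)$ and any $Lf^*$, and $(\id,\mu^\lambda)$ is not induced by an exact symmetric monoidal functor of $\infty$-categories.
\end{theorem}

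For a different modification of the identity functor, in which the isomorphism with the shift is twisted in order to answer a question of Rickard, see \cite{HXZ}.

\section{Local Functors and Cutoffs}\label{prelim}

All schemes are noetherian, and tensor products of complexes are derived. An exact functor comes with isomorphisms $F(C[1])\cong F(C)[1]$. We suppress these from the notation, and morphisms of exact functors are required to commute with them.

A complex is \emph{connective} if its cohomology vanishes in positive degrees. A morphism from a connective complex $C$ to a sheaf in degree $0$ is the same as a morphism from $H^0(C)$ to that sheaf. For $U\subset X$ open, a coherent sheaf has \emph{no torsion outside $U$} if it has no nonzero subsheaf supported in $X\setminus U$.

We will use the following three known results.

\begin{proposition}[{\cite[Theorem 3.2, Corollary 5.6]{Bal05}}]\label{balmer}
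Let $\sigma$ assign a closed subset of a topological space $Y$ to each object of $\Perf(X)$. Assume that $\sigma(0)=\emptyset$, $\sigma(\Ol_X)=Y$, $\sigma(C[1])=\sigma(C)$, that $\sigma$ takes direct sums to unions and tensor products to intersections, and that $\sigma(C)\subset\sigma(D)\cup\sigma(E)$ for each distinguished triangle $C\to D\to E$. Then there is a unique continuous map $f:Y\to X$ with $\sigma(C)=f^{-1}(\supp C)$ for all $C$.
\end{proposition}

\begin{proposition}[{\cite[Propositions 5.2.3, 5.2.4]{TT}}]\label{tt}
For $U\subset X$ open, restriction to $U$ is fully faithful on the Verdier quotient of $\Perf(X)$ by the objects supported in $X\setminus U$.
\end{proposition}

\begin{proposition}[{\cite{LN}, \cite[Tag 08ES]{Stacks}}]\label{approx}
Let $\mathcal{E}$ be a coherent sheaf supported in a closed subset $Z\subset X$, and let $m$ be an integer. There are a perfect complex $K$ supported in $Z$ and a morphism $K\to\mathcal{E}$ which is an isomorphism on $H^i$ for all $i>m$.
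\end{proposition}

The tensor product enters the proof of Theorem \ref{main} only through the following property of $F$.

\begin{definition}
A \emph{local functor} is an exact functor $F:\Perf(X)\to\Perf(Y)$, together with an isomorphism $u:F(\Ol_X)\to\Ol_Y$, for which there is a continuous map $f:Y\to X$ with $\supp F(C)=f^{-1}(\supp C)$ for all $C$.
\end{definition}

The construction of a morphism of schemes in the next lemma is that of \cite{Bal02}.

\begin{lemma}\label{morphism}
Let $F$ be a local functor. Then $f$ underlies a morphism of schemes with the following properties, where $G=Lf^*$.
\begin{enumerate}
\item If $C$ is connective then so is $FC$, and there is a natural isomorphism $\theta_C:H^0(FC)\to H^0(GC)=f^*H^0(C)$, with $\theta_{\Ol_X}=u$.
\item Every morphism of exact functors $\alpha:F\to G$ with $\alpha_{\Ol_X}=u$ is an isomorphism, and $H^0(\alpha_C)=\theta_C$ for connective $C$.
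\item If $F\cong Lg^*$ as exact functors, then $g=f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\subset X$ be open and put $V=f^{-1}(U)$. By Proposition \ref{tt}, the objects isomorphic to restrictions from $X$ form a full triangulated subcategory $\mathcal{T}_U\subset\Perf(U)$, and $F$ induces exact functors $F_U:\mathcal{T}_U\to\Perf(V)$ compatible with restriction. Through $u$ we obtain ring homomorphisms $\End(\Ol_U)\to\End(\Ol_V)$, hence a map $f^\#:\Ol_X\to f_*\Ol_Y$. For $s\in\Ol_X(U)$ we have $F_U(\Cone s)\cong\Cone f^\#s$. Comparing supports, the zero locus of $f^\#s$ is the preimage of that of $s$. So $(f,f^\#)$ is a morphism of schemes.

(1) A morphism $\Ol_U\to C|_U$ gives a morphism $\Ol_V\to FC|_V$. Sheafification and adjunction produce a natural map $f^*H^0(C)\to H^0(FC)$. For small $U$, we can represent $C|_U$ by a bounded complex $(C^i,d^i)$ of finite free modules in degrees $\leq0$. Its brutal truncations lie in $\mathcal{T}_U$. Induction on the length, using the triangle $(\sigma_{\leq-1}C)[-1]\to C^0\to C|_U$, shows that $FC|_V$ is connective and that its $H^0$ is the cokernel of $f^*d^{-1}$. So our map is an isomorphism, and we let $\theta_C$ be its inverse.

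(2) The transformation $\alpha$ descends to a morphism of exact functors $F_U\to G_U$. This is invertible on $\Ol_U$, hence on bounded complexes of finite free modules. So every $\alpha_C$ is locally, and therefore globally, an isomorphism. By naturality $H^0(\alpha_C)$ and $\theta_C$ agree on the sections coming from morphisms $\Ol_U\to C|_U$, and these generate $H^0(FC)$.

(3) The underlying maps of $f$ and $g$ agree by Proposition \ref{balmer}. The isomorphism descends to each $\mathcal{T}_U$, and naturality for $\End(\Ol_U)$ gives $f^\#=g^\#$.
\end{proof}

Since $X$ may not have enough vector bundles, we will resolve complexes by vector bundles defined on open subsets. To extend these to $X$ we use a version for perfect complexes of Deligne's extension by zero \cite{Deligne}.

\begin{definition}
A \emph{cutoff} for an open subset $U\subset X$ is a morphism $\iota:J\to\Ol_X$, with $J$ perfect and connective, such that $\iota|_U$ is an isomorphism and the ideal $I=\im H^0(\iota)$ has zero locus $X\setminus U$. We write
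$$\iota_n:J^{\otimes n}\otimes C\to C$$
for the morphism induced by $\iota^{\otimes n}$. It is natural in the complex $C$.
\end{definition}

The derived pullback of a cutoff for $U$ along $f:Y\to X$ is a cutoff for $f^{-1}(U)$.

\begin{lemma}\label{cutoff}
Every open subset $U\subset X$ has a cutoff. For any cutoff, any perfect complexes $Q,C$ and all sufficiently large $n$, the following hold.
\begin{enumerate}
\item If $E\in D^b_{\mathrm{Coh}}(X)$ is supported in $X\setminus U$, then $\iota_n:J^{\otimes n}\otimes E\to E$ is zero.
\item A given morphism $Q|_U\to C|_U$ extends to $J^{\otimes n}\otimes Q\to C$. A given morphism $g:Q\to C$ with $g|_U=0$ satisfies $g\iota_n=0$.
\item If $Q$ is connective and $Q|_U$ is a vector bundle in degree $0$, then $\iota_n$ factors as $J^{\otimes n}\otimes Q\to\Nl\to Q$, where $\Nl$ is a coherent sheaf with no torsion outside $U$ and both morphisms are isomorphisms on $U$.
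\item If $C$ is connective, the image of $H^0(\iota_n)$ in $H^0(C)$ has no torsion outside $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be a closed subscheme with complement $U$, and take $K\to\Ol_Z$ as in Proposition \ref{approx}. Quasi-coherent cohomology on $X$ vanishes above a fixed degree, so for $m\ll0$ the section $1$ of $\Ol_Z$ lifts to $\Ol_X\to K$. The fibre of this morphism is a cutoff.

(1) Let $i:Z\to X$ now be the subscheme defined by $I$. The composite $J\to\Ol_X\to i_*\Ol_Z$ is zero on $H^0$, hence zero. Thus $Li^*\iota=0$, and by the projection formula $\iota_1$ vanishes on $i_*\mathcal{E}$ for every coherent sheaf $\mathcal{E}$ on $Z$. Suppose that $E'\to E\to E''$ is a triangle, that $\iota_{n'}$ vanishes on $E'$ and that $\iota_{n''}$ vanishes on $E''$. Then $\iota_{n''}$ for $E$ factors through $E'$, so $\iota_{n'+n''}$ vanishes on $E$ by naturality. This suffices, since $E$ is a finite extension of shifts of sheaves $i_*\mathcal{E}$.

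(2) By Proposition \ref{tt}, a morphism on $U$ is a fraction $Q\to C'\leftarrow C$ where the cone $E$ of the second arrow is supported in $X\setminus U$. By (1) and naturality, the composite $J^{\otimes n}\otimes Q\to Q\to C'\to E$ is zero, which gives a lift to $C$. Similarly, a morphism which vanishes on $U$ factors through such an $E$.

(3) Let $\Nl_0$ be the quotient of $H^0(Q)$ by its largest subsheaf supported in $X\setminus U$. The cone $E$ of $Q\to\Nl_0$ is supported in $X\setminus U$, so it has a resolution by a bounded below complex $E^\bullet$ of injective quasi-coherent sheaves supported there. The morphism $\Nl_0\to E$ is represented by a map $\Nl_0\to E^0$, which kills $\Nl=I^e\Nl_0$ for some $e$. Hence $\Nl\to\Nl_0$ lifts to a morphism $\Nl\to Q$, which is an isomorphism on $U$. Applying (1) to its cone shows that $\iota_n$ factors through it.

(4) The image is $I^nH^0(C)$, so this is the Artin--Rees lemma.
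\end{proof}

\section{A result on extending natural transformations}\label{extension section}

Throughout this section $Y$ is reduced, $F:\Perf(X)\to\Perf(Y)$ is a local functor, and $f$, $G=Lf^*$ and $\theta$ are as in Lemma \ref{morphism}. Our goal is to lift $\theta$ from the top cohomology sheaf to the whole complex, one degree at a time:

\begin{theorem}\label{extension}
For each $m\geq0$ there is a unique natural transformation
$$\gamma:F\to\tau_{\geq-m}G$$
on the category of connective perfect complexes such that $H^{-j}(\gamma_{C[j]})=\theta_C$ for all connective $C$ and all $0\leq j\leq m$.
\end{theorem}

We follow the pattern of Orlov's extension of natural transformations from an ample sequence \cite{Orlov}: we place $C$ in a triangle $Q\to C\to\bar C$ and obtain $\gamma_C$ by completing a morphism of triangles. The difficulty is that such completions are not unique. Orlov overcomes it by taking $Q$ very negative. Instead, we choose $Q$ to give a \emph{minimal} set of generators of $H^0(C)$ at a generic point of its support, and cut it off outside a neighbourhood of that point. Lemma \ref{rigid} shows that this removes the ambiguity when $Y$ is reduced. Lemma \ref{fill} then constructs $\gamma_C$, and Lemma \ref{step} proves naturality.

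We first set up the induction. Fix $m\geq1$ and write $\tau=\tau_{\geq-m}$. For a specialization closed subset $W\subset X$, let $\Pl_W$ be the full subcategory of connective perfect complexes $C$ with $\supp H^0(C)\subset W$. A natural transformation $\gamma:F\to\tau G$ on $\Pl_W$ is \emph{normalized} if it satisfies the condition of Theorem \ref{extension} whenever $C[j]\in\Pl_W$. We call $W$ \emph{good} if there is exactly one normalized transformation on $\Pl_W$.

Up to and including Lemma \ref{step}, we fix a good subset $W$, with its transformation $\gamma$, and a point $x\notin W$ such that $W'=W\cup\{x\}$ is specialization closed. Let $S$ be the closure of $x$, with its reduced structure. No proper generization of $x$ lies in $W'$. So for $C\in\Pl_{W'}$ we have $\supp H^0(C)\cap U\subset S$ for all sufficiently small neighbourhoods $U$ of $x$.

\begin{definition}
A \emph{cover} of $C\in\Pl_{W'}$ is a pair $(U,p)$, where $U$ is an open neighbourhood of $x$ and $p:Q\to C$ is a morphism from a connective perfect complex, such that
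\begin{itemize}
\item[(a)] $Q|_U$ is a vector bundle in degree $0$, $\supp H^0(C)\cap U\subset S$, and $H^0(p)\otimes\kappa(x')$ is an isomorphism for all $x'\in S\cap U$.
\end{itemize}
Put $V=f^{-1}(U)$. The cover is \emph{fine} if moreover
\begin{itemize}
\item[(b)] $Gp$ factors as $GQ\to\Nl\xrightarrow{\nu}GC$, where $\Nl$ is a coherent sheaf with no torsion outside $V$ and $GQ\to\Nl$ is an isomorphism on $V$;
\item[(c)] the image of $H^0(Gp)$ has no torsion outside $V$.
\end{itemize}
\end{definition}

For each cover we choose a distinguished triangle
\begin{equation}\label{tri}
Q\xrightarrow{p}C\xrightarrow{\delta_p}\bar C\xrightarrow{\varepsilon}Q[1].
\end{equation}
The complex $\bar C$ is connective, and $H^0(\bar C)=\operatorname{coker}H^0(p)$ vanishes on $U$ by Nakayama's lemma. Therefore both $\bar C$ and $Q[1]$ lie in $\Pl_W$.

If $U''\subset U$ is a neighbourhood of $x$ and $\iota$ is a cutoff for $U''$, then $(U'',p\iota_n)$ is again a cover. We call it a \emph{refinement} of $(U,p)$.

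\begin{lemma}\label{covers}
Every $C\in\Pl_{W'}$ has a cover, and each refinement $(U'',p\iota_n)$ with $n\gg0$ is fine. If $\varphi:C\to D$ is a morphism in $\Pl_{W'}$ and $(U',q)$ is a cover of $D$, then every cover of $C$ has a fine refinement $p'$ with $\delta_q\varphi p'=0$.
\end{lemma}

\begin{proof}
On an affine neighbourhood $U$ of $x$, choose $\Ol_U^r\to C|_U$ inducing a basis of $H^0(C)\otimes\kappa(x)$. The induced map $\Ol_{S\cap U}^r\to H^0(C)\otimes\Ol_{S\cap U}$ of coherent sheaves is an isomorphism at the generic point of $S$. After shrinking $U$, it is an isomorphism and $\supp H^0(C)\cap U\subset S$. Lemma \ref{cutoff}(2) extends our morphism to a cover $J^{\otimes n}\otimes\Ol_X^r\to C$.

For a refinement, apply Lemma \ref{cutoff} on $Y$ to the cutoff $G\iota$. Part (3) gives (b). Part (4) gives (c), because $p\iota_n=\iota_n(1\otimes p)$.

For the last assertion take $U''\subset U\cap U'$ affine. On $U''$ the complex $Q$ is a projective module and $H^0(\bar D)=0$, so $\delta_q\varphi p$ vanishes there. Now use Lemma \ref{cutoff}(2).
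\end{proof}

Although truncation is not exact, it preserves the triangle of a fine cover:

\begin{lemma}\label{truncated}
Let $(U,p)$ be a fine cover of $C$, and set $R=(\tau G(Q[1]))[-1]=\tau_{\geq-m+1}GQ$. There is a distinguished triangle
$$R\xrightarrow{\rho}\tau GC\xrightarrow{\tau G\delta_p}\tau G\bar C\xrightarrow{\tau G\varepsilon}R[1]$$
in which $\rho$ factors through $\Nl\xrightarrow{\nu}GC\to\tau GC$, and $H^0(\rho)=H^0(Gp)$.
\end{lemma}

\begin{proof}
As $m\geq1$, the morphism $GQ\to\Nl$ factors through $R$. Let $\rho$ be the composite $R\to\Nl\to GC\to\tau GC$, and let $K$ be its cone. Then $K\in D^{\geq-m}(Y)$. The truncation maps $GQ\to R$ and $GC\to\tau GC$ extend to a morphism of triangles, with third component $G\bar C\to K$.

Let $j\geq-m$. The map $H^j(GQ)\to H^j(R)$ is surjective, and the truncation maps are bijective on $H^j(GC)$, $H^{j+1}(GQ)$ and $H^{j+1}(GC)$. By the five lemma $H^j(G\bar C)\cong H^j(K)$, so $G\bar C\to K$ identifies $K$ with $\tau G\bar C$. A morphism from $\tau A$ to an object of $D^{\geq-m}(Y)$ is determined by its composite with $A\to\tau A$. Hence the other two maps of the triangle are $\tau G\delta_p$ and $\tau G\varepsilon$.
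\end{proof}

The next lemma is the only place where we use that $Y$ is reduced.

\begin{lemma}\label{rigid}
Let $(U,p)$ be a fine cover of $C$, and let $B\in\Perf(X)$ be connective with $\supp H^0(B)\cap U\subset S$. If $z:FB\to\tau GC$ satisfies $H^0(z)=0$ and $\tau G(\delta_p)\,z=0$, then $z=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{truncated}, $z$ is a composite $FB\to\Nl\xrightarrow{\nu}GC\to\tau GC$. Since $FB$ is connective, the first arrow is determined by a map of sheaves
$$w:f^*H^0(B)\cong H^0(FB)\to\Nl,$$
and $H^0(\nu)w=H^0(z)=0$. On $V$, the sheaf $\Nl$ is the pullback of the vector bundle $Q|_U$, and $H^0(\nu)$ is $f^*H^0(p)$.

Let $y\in V$. If $f(y)\notin S$, the source of $w$ vanishes at $y$. If $f(y)\in S$, then $H^0(\nu)\otimes\kappa(y)$ is injective by (a). In both cases $w\otimes\kappa(y)=0$. On a reduced scheme, a section of a vector bundle which vanishes in every fibre is zero. Hence $w|_V=0$. As $\Nl$ has no torsion outside $V$, we conclude that $w=0$.
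\end{proof}

\begin{lemma}\label{fill}
For a fine cover $(U,p)$ of $C$ there is a unique $\gamma^p:FC\to\tau GC$ with
\begin{equation}\label{conditions}
H^0(\gamma^p)=\theta_C,\qquad\tau G(\delta_p)\,\gamma^p=\gamma_{\bar C}\,F(\delta_p).
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{rigid}. For existence, consider
$$\xymatrix{
FQ\ar[r]^{Fp}\ar[d]_{\gamma_{Q[1]}[-1]}&FC\ar[r]\ar@{-->}[d]^{\gamma^p}&F\bar C\ar[r]\ar[d]^{\gamma_{\bar C}}&FQ[1]\ar[d]^{\gamma_{Q[1]}}\\
R\ar[r]^{\rho}&\tau GC\ar[r]&\tau G\bar C\ar[r]&R[1]
}$$
The rows are distinguished by (\ref{tri}) and Lemma \ref{truncated}. The right square commutes because $\gamma$ is natural on $\Pl_W$. Choose $\gamma^p$ completing the morphism of triangles.

Since $\gamma$ is normalized and $m\geq1$, the first and third vertical maps induce $\theta_Q$ and $\theta_{\bar C}$ on $H^0$. By naturality of $\theta$, the difference $H^0(\gamma^p)-\theta_C$ vanishes on the image of $H^0(Fp)$ and takes values in the kernel of $H^0(G\delta_p)$. So it is induced by a map
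$$H^0(F\bar C)\to\im H^0(Gp).$$
The source is $f^*H^0(\bar C)$, which vanishes on $V$. By (c) the map is zero.
\end{proof}

\begin{lemma}\label{step}
The subset $W'$ is good.
\end{lemma}

\begin{proof}
Let $\varphi:C\to D$ be a morphism in $\Pl_{W'}$, and let $(U,p)$ and $(U',q)$ be fine covers of $C$ and $D$. Assume that $\supp H^0(C)\cap U'\subset S$ and $\delta_q\varphi p=0$. We claim that
\begin{equation}\label{natural}
\tau G(\varphi)\,\gamma^p=\gamma^q\,F(\varphi).
\end{equation}
Let $z$ be the difference of the two sides. Then $H^0(z)=0$ by naturality of $\theta$. We can write $\delta_q\varphi=\bar\varphi\delta_p$ for a morphism $\bar\varphi:\bar C\to\bar D$ in $\Pl_W$, and (\ref{conditions}) gives
$$\tau G(\delta_q)\,z=\bigl(\tau G(\bar\varphi)\,\gamma_{\bar C}-\gamma_{\bar D}\,F(\bar\varphi)\bigr)F(\delta_p)=0.$$
Lemma \ref{rigid}, applied to the cover $q$, proves the claim.

If $p$ and $q$ are two fine covers of the same object $C$, Lemma \ref{covers} gives a fine refinement $p'$ of $p$ with $\delta_qp'=0$. Also $\delta_pp'=0$. Applying (\ref{natural}) twice with $\varphi=\id$ yields $\gamma^p=\gamma^{p'}=\gamma^q$. Denote this morphism by $\gamma'_C$.

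Given any $\varphi:C\to D$, choose first a fine cover $(U',q)$ of $D$ with $\supp H^0(C)\cap U'\subset S$, and then a fine cover $p$ of $C$ with $\delta_q\varphi p=0$. Both choices are possible by Lemma \ref{covers}. Now (\ref{natural}) says that $\gamma'$ is natural.

For $C\in\Pl_W$ the morphism $\gamma_C$ satisfies (\ref{conditions}), so $\gamma'$ extends $\gamma$. Together with $H^0(\gamma'_C)=\theta_C$, this shows that $\gamma'$ is normalized. Finally, any normalized transformation on $\Pl_{W'}$ restricts to $\gamma$ on $\Pl_W$. It therefore satisfies (\ref{conditions}) and equals $\gamma'$.
\end{proof}

It remains to run the induction.

\begin{proof}[Proof of Theorem \ref{extension}]
For $m=0$ the transformation is determined by $\theta$, since $FC$ is connective. Let $m\geq1$ and assume the theorem for $m-1$. The category $\Pl_\emptyset$ consists of the objects $C[1]$ with $C$ connective, and $\tau_{\geq-m}G(C[1])=(\tau_{\geq-m+1}GC)[1]$. So the inductive hypothesis says exactly that $\emptyset$ is good.

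The union of a chain of good subsets is good. Indeed, the transformations are compatible by uniqueness, and a closed subset of $X$ contained in the union lies in one member, because it has finitely many generic points. By Zorn's lemma there is a maximal good subset $W$. If $W\neq X$, choose among the points outside $W$ a point $x$ with minimal closure. Then $W\cup\{x\}$ is specialization closed, and it is good by Lemma \ref{step}. This is a contradiction, so $W=X$.
\end{proof}

\begin{corollary}\label{local}
There is a unique morphism of exact functors $\alpha:F\to Lf^*$ with $\alpha_{\Ol_X}=u$, and it is an isomorphism.
\end{corollary}

\begin{proof}
Write $\gamma^{(m)}$ for the transformation of Theorem \ref{extension}. By uniqueness, $\gamma^{(m)}$ is the truncation of $\gamma^{(m+1)}$, and $\gamma^{(m+1)}_{C[1]}=\gamma^{(m)}_C[1]$. For connective $C$ the complex $GC$ is bounded, so we may put $\alpha_C=\gamma^{(m)}_C$ for $m\gg0$. This is natural, and $\alpha_{C[1]}=\alpha_C[1]$. It therefore extends by shifting to a morphism of exact functors on $\Perf(X)$, and $\alpha_{\Ol_X}=\theta_{\Ol_X}=u$.

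By Lemma \ref{morphism}(2), any morphism as in the statement is an isomorphism, and its truncations satisfy the condition of Theorem \ref{extension}. So it equals $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assignment $\sigma(C)=\supp F(C)$ satisfies the hypotheses of Proposition \ref{balmer}, since the support of a tensor product of perfect complexes is the intersection of the supports. Hence $F$ is local. Corollary \ref{local} gives the existence and uniqueness of $\alpha$, and Lemma \ref{morphism}(3) gives the uniqueness of $f$.
\end{proof}

\section{An exotic monoidal structure on the identity functor}

From now on $k$ has characteristic $2$, so that all signs can be ignored. Let $X\subset\mathbb{P}^4_k$ be given by $q=x_1x_2+x_3^2$ in the coordinates $x_0,\dots,x_4$. This is the cone over a smooth conic with a line as vertex. It is a normal Gorenstein threefold with dualizing sheaf $\Ol_X(-3)$. We fix the singular point $o=[0:0:0:0:1]$, and trivialize $\Ol_X(1)$ near $o$ by $x_4$. Theorem \ref{exotic} will follow from:

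\begin{theorem}\label{cocycle}
There are endomorphisms $z_{C,D}$ of $C\otimes D$, natural in $C,D\in\Perf(X)$ and not all zero, with the following properties.
\begin{enumerate}
\item $z_{C\otimes D,E}+z_{C,D}\otimes1=z_{C,D\otimes E}+1\otimes z_{D,E}$, and the composite of any two of these four terms, distinct or not, is zero.
\item The symmetry $C\otimes D\cong D\otimes C$ carries $z_{C,D}$ to $z_{D,C}$.
\item $z_{C,D}=0$ if $C$ or $D$ is a shift of $\Ol_X$.
\end{enumerate}
\end{theorem}

By Serre duality, $z_{C,D}$ is the same as a linear form on $\Hom(C\otimes D,(C\otimes D)(-3)[3])$. We obtain such a form as a trace against an operator of degree $-3$, which Lemma \ref{fibre} provides. Lemma \ref{sharp} gives the formal properties of the construction, and Lemmas \ref{long} and \ref{nonzero} show that the result is nonzero.

A natural operator $\beta$ on a monoidal functor with values in graded vector spaces is called a \emph{derivation} if $\beta_{C\otimes D}=\beta_C\otimes1+1\otimes\beta_D$. We start from the symmetric monoidal functor
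$$\Phi(C)=H^*(C\otimes\kappa(o)),$$
which carries two derivations. Represent the stalk $C_o$ by a minimal complex of finite free $\Ol_{X,o}$-modules. Lift its differential to a map $\tilde d$ of free $\Ol_{\mathbb{P}^4,o}$-modules, and write $\tilde d^{\,2}=q\tilde\chi$. Let $a_0$ be the coefficient of $x_0$ in the linear part of $\tilde d$, and let $\chi$ be the value of $\tilde\chi$ at $o$. These are operators on $\Phi(C)$ of degrees $1$ and $2$.

The operator $a_0$ is natural, as one sees by taking linear parts in the equation for a chain map. It has square zero because $x_0^2$ does not occur in $q$. The reduction of $\tilde\chi$ modulo $q$ is the Eisenbud operator: by \cite[\S1]{Eisenbud} it is a chain map which, up to homotopy, is independent of the lift and commutes with all chain maps. So $\chi$ is natural and commutes with $a_0$. Using the lift $\tilde d\otimes1+1\otimes\tilde d$ on a tensor product shows that $a_0$ and $\chi$ are derivations. The same definitions give natural operators on $\Phi(C)$ for $C\in D^b_{\mathrm{Coh}}(X)$, where $\Phi(C)$ may be infinite dimensional.

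Let $\Ml$ be the category of finite dimensional graded $k[a_0,\chi]/(a_0^2)$-modules, with $a_0$ and $\chi$ acting on tensor products as derivations. Thus $\Phi$ is a symmetric monoidal functor $\Perf(X)\to\Ml$. For $s\geq0$ let $\Ml_s\subset\Ml$ be the full subcategory on which $\chi^{2^{s+1}}=0$.

For $M\in\Ml_0$, give $M[t]$ the differential $\chi+ta_0$, where $\deg t=1$. Its $t$-adic Bockstein spectral sequence $(E^r(M),d_r)$ begins with $E^1(M)=H(M,\chi)$. If $(\chi+ta_0)v=t^rv'$, then $d_r$ sends the class of $v$ modulo $t$ to the class of $v'$ modulo $t$. In particular $d_r$ has degree $2-r$.

\begin{lemma}\label{fibre}
There is a $k$-linear symmetric monoidal functor $\xi$ from $\Perf(X)$ to finite dimensional graded vector spaces, with a derivation $\beta$ of degree $-3$ such that $\beta^2=0$. The pair $(\xi,\beta)$ commutes with the shift and factors through $\Phi:\Perf(X)\to\Ml$. On objects $C$ with $\Phi(C)\in\Ml_0$ it is given by $(E^5(\Phi C),d_5)$.
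\end{lemma}

\begin{proof}
In characteristic $2$ each $\chi^{2^s}$ is a derivation, so $\Ml_s$ is closed under tensor products. For $s\geq1$, homology with respect to the square-zero operator $\chi^{2^s}$ is a functor $\Ml_s\to\Ml_{s-1}$, analogous to Margolis homology \cite{Margolis}. It is symmetric monoidal by the K\"unneth formula, and it is the identity on $\Ml_{s-1}$. The composites $\Ml_s\to\dots\to\Ml_0$ therefore glue to a symmetric monoidal functor $\Psi:\Ml=\bigcup_s\Ml_s\to\Ml_0$.

The differential $\chi+ta_0$ is a derivation for $\otimes_{k[t]}$. This gives pairings $E^r(M)\otimes E^r(M')\to E^r(M\otimes M')$ for which $d_r$ is a derivation. They are isomorphisms by induction on $r$ and the K\"unneth formula. Take $\xi=E^5\circ\Psi\circ\Phi$ and $\beta=d_5$.
\end{proof}

Through the trivialization of $\Ol_X(1)$, a morphism $\varphi:E'\to E(-3)[3]$ of perfect complexes induces a map $\xi(\varphi):\xi(E')\to\xi(E)$ of degree $3$, which commutes with $\beta$. For $E'$ perfect and $E\in D^b_{\mathrm{Coh}}(X)$, Serre duality is the perfect pairing
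$$\Hom(E,E')\times\Hom(E',E(-3)[3])\to H^3(X,\Ol_X(-3))=k,$$
where $\langle g,\varphi\rangle$ is the trace of $g(-3)[3]\circ\varphi$.

\begin{definition}
Let $E,E'$ be perfect, and let $b:\xi(E)\to\xi(E')$ be a linear map of degree $-3$. Then $b^\sharp:E\to E'$ is the morphism such that
$$\langle b^\sharp,\varphi\rangle=\tr(b\circ\xi(\varphi))\qquad\text{for all }\varphi:E'\to E(-3)[3].$$
\end{definition}

\begin{lemma}\label{sharp}
The linear map $b\mapsto b^\sharp$ has the following properties.
\begin{enumerate}
\item $g'b^\sharp g=(\xi(g')\,b\,\xi(g))^\sharp$ for morphisms $g,g'$ of perfect complexes.
\item $b^\sharp\otimes1_D=(b\otimes1)^\sharp$ and $1_D\otimes b^\sharp=(1\otimes b)^\sharp$ for $D$ perfect.
\item $\xi(b^\sharp)=0$. Consequently every composite $b_1^\sharp b_2^\sharp$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the cyclic invariance of traces.

For (2), let $\varphi:E'\otimes D\to(E\otimes D)(-3)[3]$, and let $\tr_D\varphi:E'\to E(-3)[3]$ be its partial trace over the dualizable object $D$. A symmetric monoidal functor preserves partial traces, so
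$$\langle b^\sharp\otimes1,\varphi\rangle=\langle b^\sharp,\tr_D\varphi\rangle=\tr\bigl(b\circ\tr_{\xi(D)}\xi(\varphi)\bigr)=\tr\bigl((b\otimes1)\circ\xi(\varphi)\bigr).$$
The other identity follows by applying (1) to the symmetry.

For (3), note that $\tr(b\circ\xi(\varphi))$ depends only on $\Phi(\varphi)$, that is, on the image of $\varphi$ in $\Hom(E',(E\otimes\kappa(o))(-3)[3])$. Extend it to a linear form on this space. By Serre duality for $E\otimes\kappa(o)$, we obtain a factorization of $b^\sharp$ as
$$E\to E\otimes\kappa(o)\xrightarrow{g}E'.$$
The middle term is a finite sum of shifts of $\kappa(o)$. Since $q$ has no linear term, the minimal resolution of $\kappa(o)$ over $\Ol_{X,o}$ is obtained from the Koszul complex by adjoining one divided power variable $T$ of homological degree $2$ \cite{Tate}. On it $\chi$ acts by $T^{(i)}\mapsto T^{(i-1)}$. Hence $\chi$ is surjective on $\Phi(E\otimes\kappa(o))$, whereas it is nilpotent on the finite dimensional space $\Phi(E')$. As $\Phi(g)$ commutes with $\chi$, it is zero. Thus $\xi(b^\sharp)=0$, and the last assertion follows from (1).
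\end{proof}

Next we construct complexes on which $\beta$ is nonzero. Let $\Lambda$ be the graded algebra generated by $a_1,a_2,a_3$ in degree $1$, with $a_3$ central and
$$a_1^2=a_2^2=0,\qquad a_1a_2+a_2a_1=a_3^2.$$
Put $\chi=a_3^2$. As a Clifford algebra over $k[a_3]$, the algebra $\Lambda$ has the basis $1,a_1,a_2,a_1a_2$, so it is free of finite rank over $k[\chi]$. By a \emph{module} we mean a finite dimensional graded $\Lambda/(\chi^2)$-module. Modules have tensor products, on which the $a_i$ act as derivations, and duals, on which they act by transposes. A module is \emph{$\chi$-acyclic} if its homology with respect to $\chi$ is zero. This property is preserved by duals and by tensor product with any module.

Consider bounded complexes $\dots\to M_i\to M_{i-1}\to\cdots$ of modules whose differential $a_0$ is $\Lambda$-linear of degree $1$. We call $i$ the \emph{position}, and reserve the word degree for the grading of the modules. Write $M^j$ for the degree $j$ part of $M=\bigoplus_iM_i$, and put
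$$L(M)^j=M^j\otimes_k\Ol_X(j),\qquad d=x_0a_0+x_1a_1+x_2a_2+x_3a_3.$$
On $\mathbb{P}^4$ we have $d^2=q\chi$, so $L(M)$ is a perfect complex on $X$. It is minimal at $o$, and $\Phi(L(M))=M\in\Ml_0$ with the given operators $a_0$ and $\chi$. Thus $\xi(L(M))=E^5(M)$. We have $L(M\otimes M')=L(M)\otimes L(M')$. A linear map $M\to M'$ of degree $e$ which commutes with $a_0,\dots,a_3$ gives a morphism $L(M)\to L(M')(-e)[e]$, and $\Phi$ recovers the original map.

\begin{definition}
A complex $M$ as above is \emph{special} if it is an exact complex
$$0\to M_5\to M_4\to M_3\to M_2\to M_1\to M_0\to0$$
in which $M_1,\dots,M_4$ are $\chi$-acyclic and $M_0=k$, placed in degree $0$.
\end{definition}

\begin{lemma}\label{long}
If $M$ is special, then $E^5(M)=H(M,\chi)$ has a basis $e_0,e_3$ with $\deg e_j=j$ and $\beta e_3=e_0$. Here $e_0$ is the class of $1\in M_0$, and $e_3$ is represented in $M_5$.
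\end{lemma}

\begin{proof}
Let $K_i\subset M_i$ be the kernel of $a_0$. For $1\leq i\leq4$, the sequence $0\to K_i\to M_i\to K_{i-1}\to0$ gives a connecting isomorphism $H(K_{i-1},\chi)\cong H(K_i,\chi)$. Since $K_0=k$ and $K_4\cong M_5$, the space $H(M_5,\chi)$ is one dimensional. Following the connecting maps, it is spanned by the class $e_3$ of $v_5$, where the homogeneous elements $v_i\in M_i$ satisfy
$$a_0v_1=1,\qquad a_0v_{i+1}=\chi v_i\quad(1\leq i\leq4),\qquad\chi v_5=0.$$
We have $\deg v_i=i-2$ and
$$(\chi+ta_0)\sum_{i=1}^5t^{5-i}v_i=t^5\cdot1,\qquad(\chi+ta_0)\,1=0.$$
Hence $d_1,\dots,d_4$ vanish and $d_5e_3=e_0$.
\end{proof}

Let $h$ be the operator on $\xi(C)$ which multiplies the degree $j$ part by $j\in k$. It is a derivation of degree $0$.

\begin{lemma}\label{nonzero}
There are perfect complexes $C,D$ and a morphism $\varphi:C\otimes D\to(C\otimes D)(-3)[3]$ with $\tr\bigl((h\otimes\beta)\circ\xi(\varphi)\bigr)=1$.
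\end{lemma}

\begin{proof}
The augmentation ideal $\Lambda_+\subset\Lambda$ is free over $k[\chi]$. So the two middle terms of the exact sequence
$$0\to\chi^2\Lambda/\chi^2\Lambda_+\to\Lambda_+/\chi^2\Lambda_+\to\Lambda/\chi^2\Lambda\to k\to0$$
are $\chi$-acyclic, and the first term is one dimensional. Splice two copies of this sequence, and shift the gradings of the terms so that the maps have degree $1$. This gives a special complex $M$ with $\dim M_5=1$.

Let $\eta:k\to M$ be the inclusion of $M_0$. Let $\pi:M\to k$ be the projection onto $M_5$, scaled so that $\pi(e_3)=1$; it has degree $-3$. Both maps commute with $a_0,\dots,a_3$. By Lemma \ref{long}, $\beta=\eta\pi$ on $E^5(M)$.

Let $M'$ be the dual complex, with $M'_i=(M_{5-i})^\vee$ and with the degrees raised by $3$. It is special, with $\pi$ as the element $1\in M'_0$. Glue $M$ and $M'$ along their terms in position $0$. This gives a complex $A$ with $A_0=k\cdot1_A$ and $A_i=M_i\oplus M'_i$ for $i>0$.

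As in James's reduced product \cite{James}, let $T$ be the tensor algebra of $A$ modulo the relation $1_A=1$. The operators $a_0,\dots,a_3$ act on $T$ by derivations. Forgetting $a_0$, we have $T=\bigoplus_{l\geq0}(A_{>0})^{\otimes l}$. So each $T_i$ is finite dimensional, $T_0=k$, and $T_1,\dots,T_4$ are $\chi$-acyclic. The complex $T$ is exact: if $a_0v_1=1$, every cycle $y$ equals $a_0(v_1y)$. The subspace $T_{>5}+a_0T_{>5}$ is a two-sided ideal, stable under $a_0,\dots,a_3$. The quotient algebra $P$ is therefore a special complex.

Multiplication in $P$ gives maps $\rho:P\otimes M\to P$ and $\rho':P\otimes M'\to P$ of degree $0$, commuting with $a_0,\dots,a_3$, such that $\rho(y\otimes1)=y=\rho'(y\otimes\pi)$. For a homogeneous basis $w_j$ of $M$, with dual basis $w_j^\vee$, put
$$\sigma:P\to P\otimes M,\qquad\sigma(y)=\sum_j\rho'(y\otimes w_j^\vee)\otimes w_j.$$
This map has degree $3$. It commutes with $a_0,\dots,a_3$, because they kill $\sum_jw_j^\vee\otimes w_j$. By construction
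$$\rho\circ(1\otimes\eta)=\id_P,\qquad(1\otimes\pi)\circ\sigma=\id_P.$$

Take $C=L(P)$ and $D=L(M)$, and let $\varphi$ be induced by $\sigma\rho$. On $E^5(P)\otimes E^5(M)$ we have $h\otimes\beta=(1\otimes\eta)\,h\,(1\otimes\pi)$. Hence
$$\tr\bigl((h\otimes\beta)\,\sigma\rho\bigr)=\tr\bigl(h\,(1\otimes\pi)\,\sigma\rho\,(1\otimes\eta)\bigr)=\tr\bigl(h\mid E^5(P)\bigr).$$
By Lemma \ref{long}, the last trace is $0+3=1$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{cocycle}]
Define
$$z_{C,D}=(h_C\otimes\beta_D)^\sharp.$$
This is natural by Lemma \ref{sharp}(1), and not always zero by Lemma \ref{nonzero}. Since $h$ and $\beta$ are derivations, Lemma \ref{sharp}(2) shows that both sides of the identity in (1) equal
$$(h\otimes\beta\otimes1+h\otimes1\otimes\beta+1\otimes h\otimes\beta)^\sharp.$$
Each of the four terms in (1) has the form $b^\sharp$, so their composites vanish by Lemma \ref{sharp}(3).

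For any $\varphi:E\to E(-3)[3]$, the endomorphism $\beta\,\xi(\varphi)$ has degree $0$. Its square is zero, because $\xi(\varphi)$ commutes with $\beta$ and $\beta^2=0$. So its trace on each graded piece vanishes, and therefore
\begin{equation}\label{onevariable}
\beta_E^\sharp=0,\qquad(h\beta)_E^\sharp=0
\end{equation}
for every perfect $E$. On $\xi(C\otimes D)$ we have
$$(h\beta)_{C\otimes D}=h\beta\otimes1+h\otimes\beta+\beta\otimes h+1\otimes h\beta.$$
By (\ref{onevariable}) and Lemma \ref{sharp}(2), it follows that $(h\otimes\beta)^\sharp+(\beta\otimes h)^\sharp=0$. The symmetry carries $z_{D,C}$ to $(\beta\otimes h)^\sharp$ by Lemma \ref{sharp}(1). As the characteristic is $2$, this proves (2).

On a shift of $\Ol_X$ the operator $\beta$ is zero and $h$ is a scalar. So (3) follows from (\ref{onevariable}) and Lemma \ref{sharp}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exotic}]
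Put $\mu^\lambda=\id+\lambda z$. By Theorem \ref{cocycle}(1) with $E=\Ol_X$, we have $z_{C,D}^2=0$, so $\mu^\lambda$ is invertible. The same statement gives the associativity condition
$$\mu^\lambda_{C\otimes D,E}\circ(\mu^\lambda_{C,D}\otimes1)=\mu^\lambda_{C,D\otimes E}\circ(1\otimes\mu^\lambda_{D,E}).$$
Parts (2) and (3) give compatibility with the symmetry and the unit. Taking $C$ or $E$ equal to $\Ol_X[1]$ in the associativity condition and using (3) gives compatibility with the shift in each variable.

Suppose that $\alpha$ is a monoidal isomorphism of exact functors from $(\id,\mu^\lambda)$ to $(\id,\mu^{\lambda'})$. Then $\alpha_{\Ol_X}=\id$. Since $X$ is reduced, the uniqueness in Theorem \ref{main} forces $\alpha=\id$. Hence $\mu^\lambda=\mu^{\lambda'}$, and $\lambda=\lambda'$ because $z\neq0$. If there is such an isomorphism from $(\id,\mu^\lambda)$ to $Lf^*$, then $f=\id_X$ by Theorem \ref{main}, and so $\lambda=0$.

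Finally, by \cite[Theorem 1.5]{Bhatt}, every exact symmetric monoidal endofunctor of the $\infty$-category of perfect complexes on $X$ is equivalent, as a symmetric monoidal functor, to the pullback along some $f:X\to X$. Thus $(\id,\mu^\lambda)$ is not induced by one when $\lambda\neq0$.
\end{proof}

\begin{remark}
The construction uses both the singularity of $X$, through the operator $\chi$, and the characteristic of $k$. We do not know whether the isomorphism of Theorem \ref{main} is monoidal for every symmetric monoidal $F$ compatible with the shift when $X$ is regular, or when $2$ is invertible.
\end{remark}

\begin{thebibliography}{RVN19}

\bibitem[Ball09]{Ballard} M.~R. Ballard, \emph{Equivalences of derived categories of sheaves on quasi-projective schemes}, arXiv:0905.3148.

\bibitem[Bal02]{Bal02} P.~Balmer, \emph{Presheaves of triangulated categories and reconstruction of schemes}, Math. Ann. \textbf{324} (2002), 557--580.

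\bibitem[Bal05]{Bal05} P.~Balmer, \emph{The spectrum of prime ideals in tensor triangulated categories}, J. Reine Angew. Math. \textbf{588} (2005), 149--168.

\bibitem[Bha16]{Bhatt} B.~Bhatt, \emph{Algebraization and Tannaka duality}, Camb. J. Math. \textbf{4} (2016), 403--461.

\bibitem[BC14]{BC} M.~Brandenburg and A.~Chirvasitu, \emph{Tensor functors between categories of quasi-coherent sheaves}, J. Algebra \textbf{399} (2014), 675--692.

\bibitem[CO26]{CO} A.~Canonaco and M.~Ornaghi, \emph{New examples of non-Fourier--Mukai exact functors via non-isomorphic octahedra}, arXiv:2601.21559.

\bibitem[CS07]{CS} A.~Canonaco and P.~Stellari, \emph{Twisted Fourier--Mukai functors}, Adv. Math. \textbf{212} (2007), 484--503.

\bibitem[Del66]{Deligne} P.~Deligne, \emph{Cohomologie \`a support propre et construction du foncteur $f^!$}, appendix to R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

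\bibitem[Eis80]{Eisenbud} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[FI10]{FI} H.~Fukuyama and I.~Iwanari, \emph{Monoidal infinity category of complexes from Tannakian viewpoint}, arXiv:1004.3087.

\bibitem[HXZ26]{HXZ} W.~Hu, C.~Xi and J.~Zhang, \emph{Rickard's question on standard derived equivalences}, arXiv:2608.09062.

\bibitem[Jam55]{James} I.~M. James, \emph{Reduced product spaces}, Ann. of Math. \textbf{62} (1955), 170--197.

\bibitem[LN07]{LN} J.~Lipman and A.~Neeman, \emph{Quasi-perfect scheme-maps and boundedness of the twisted inverse image functor}, Illinois J. Math. \textbf{51} (2007), 209--236.

\bibitem[Liu11]{Liu} Y.-H. Liu, \emph{Functors on triangulated tensor categories}, arXiv:1105.2197.

\bibitem[Mar83]{Margolis} H.~R. Margolis, \emph{Spectra and the Steenrod algebra}, North-Holland, 1983.

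\bibitem[Ola20]{Olander} N.~Olander, \emph{Orlov's theorem in the smooth proper case}, arXiv:2006.15173.

\bibitem[Orl97]{Orlov} D.~Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. \textbf{84} (1997), 1361--1381.

\bibitem[RVN19]{RVN} A.~Rizzardo, M.~Van den Bergh and A.~Neeman, \emph{An example of a non-Fourier--Mukai functor between derived categories of coherent sheaves}, Invent. Math. \textbf{216} (2019), 927--1004.

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Tat57]{Tate} J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.

\bibitem[TT90]{TT} R.~W. Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Progr. Math. 88, Birkh\"auser, 1990, 247--435.

\end{thebibliography}

\end{document}
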